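\documentclass[aps,prd,onecolumn,notitlepage,eqsecnum,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{Exact eccentricity dependence of the generalized redshift invariant for equatorial
extreme-mass-ratio inspirals with a spinning primary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The post-Newtonian (PN) expansion of the generalized redshift invariant for equatorial orbits about a Kerr
black hole has been available through 8PN order, but from 5.5PN onward many of its spin-dependent terms
are known only as truncated series in the eccentricity $e$. We determine twelve of these terms for all
$0\le e<1$. Two of them complete the exact spin dependence through 6PN order. Eight more, between 6.5PN
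and 8PN, reduce to elementary closed forms, and the last two are tail-of-tail terms. The calculation
combines a polynomial structure of the local-in-time dynamics with the Fourier spectrum of the quadrupole
radiation through second order in spin. We also derive two infinite families that continue past 8PN order:
the terms with the highest power of the spin, and the leading logarithms at linear and quadratic order in
spin. The latter are proportional to the leading logarithms of the energy flux. Explicit new terms are
given at 8.5PN, 9PN, 9.5PN and 10PN order. The results pass checks against self-force and post-Minkowskian
coefficients that were not used to obtain them.
\end{abstract}

\maketitle

\section{Introduction}

Waveform models for extreme-mass-ratio inspirals (EMRIs) need the conservative self-force on orbits that
may be very eccentric. Its orbit-averaged content is carried by the redshift invariant \cite{Detw}, in the
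form $\av{u^t}_\tau$ introduced for eccentric motion by Barack and Sago \cite{BaSa}. Black hole
perturbation theory (BHPT) delivers this quantity as a double series in the inverse semi-latus rectum $1/p$
and the eccentricity $e$. Truncation in $e$ limits its use on highly eccentric orbits.

Without spin, much of this truncation has been removed. Closed forms are known through 3PN order
\cite{Akca}, and the tail contributions have been treated at arbitrary eccentricity \cite{MuEv,Tres,Port}.
With a spinning primary, the first expansions covered circular orbits \cite{KOW} and then small
eccentricities at second order in the spin $a$ \cite{BDG16,BiGe}. The most extensive result is that of Munna
\cite{Munn}, which is exact in $a$ and reaches $e^{16}$ at 6PN and $e^{10}$ at 8PN order. There the spin
dependence was put in closed form through 5PN order. The linear-in-spin term at 5.5PN was singled out as an
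open problem, as was the pattern behind several coincidences with the energy flux.

Related information comes from PN theory. Khalil computed the 5.5PN spin-orbit tail through $e^8$
\cite{Khal}. Bautista \emph{et al.}\ used self-force data to fix the next-to-leading-order dynamics at fifth and
sixth order in spin \cite{Baut}. Trestini and Steinhoff obtained the aligned-spin redshift for any mass ratio
at 4PN order \cite{TrSt}. Recent BHPT work has also produced PN series for the fluxes \cite{Cast} and
numerical redshifts for inclined orbits \cite{Nasi}.

Here we obtain the following results, all valid for $0\le e<1$.
\begin{enumerate}
\item We determine the 5.5PN term linear in $a$ and the 6PN term quadratic in $a$. Together with the closed
forms of \cite{Munn}, they make the whole spin dependence through 6PN order exact in $e$.
\item We find elementary closed forms for eight terms between 6.5PN and 8PN order, and Bessel sums for the
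tail-of-tail terms at 7PN and 7.5PN order.
\item We give generating functions for the highest power of the spin at every PN order, and a formula for
all leading logarithms at orders $a$ and $a^2$.
\end{enumerate}

The split into local and tail parts, with the local part fixed by finitely many self-force coefficients, is
the strategy of Bini, Damour and Geralico \cite{BDG20}, applied to spin in \cite{Khal,Baut}. The third item
builds on the Hamiltonian of Vines and Steinhoff \cite{ViSt} and on renormalization-group methods
\cite{GoRo,GRR,BFLS,Ivan}. Four of our eight closed forms are implicit in the Hamiltonians of
\cite{Baut,ViSt}. To our knowledge the other four, the all-orders spin-dependent tails, and the two infinite
families have not been given before.

Sec.~\ref{sec:rev} reviews the orbits and states the results that we take from the literature.
Secs.~\ref{sec:loc} and \ref{sec:tail} treat the local and tail contributions. Sec.~\ref{sec:res} assembles
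the redshift and compares it with published coefficients, and Sec.~\ref{sec:conc} concludes.

We set $G=c=M=1$ and write $\mu$ for the small mass. The first-order part of the redshift is
$\av{u^t}^1_\tau=\mu U$. As in \cite{Munn}, $\U_n^{Ss}$ is the coefficient of $a^sp^{-n}$ in $pU$, and the
subscripts $L$ and $Lj$ mark the coefficients of $\log p$ and $\log^jp$. All algebra was carried out by hand.

\section{Review of the orbits and the two-body Hamiltonian}
\label{sec:rev}

\subsection{Equatorial geodesics and their periods}

Let $\E$ and $\Lc$ be the specific energy and angular momentum, and let $u=1/r$ in Boyer-Lindquist
coordinates. We write $u=x/p$ with $x=1+e\cos\chi$, and define
\begin{equation}
y=\frac1p,\quad w=1-e^2,\quad \sigma=w^{3/2},\quad z=wy,\quad b=\frac{a}{\sqrt p},\quad
\epsilon=1-\E^2,\quad \xi=\frac{\Lc-a\E}{\sqrt p},\quad X=\xi^2 .
\end{equation}
A term $a^sp^{-n}$ equals $b^sy^N$, where $N=n-s/2$. We organize the calculation by $N$.

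The radial equation is
\begin{equation}
\label{eq:rad}
(dr/d\tau)^2=-\epsilon+2u-(\Lc^2+a^2\epsilon)u^2+2(\Lc-a\E)^2u^3 .
\end{equation}
Requiring roots at $u=(1\pm e)/p$ gives, with $A=1-zX$,
\begin{gather}
\label{eq:geo}
\epsilon=zA,\qquad \Lc^2+a^2\epsilon=p\,[1+(4y-z)X],\qquad
\frac{d\tau}{d\chi}=\frac{p^{3/2}}{x^2\sqrt{A-2yXx}},\\
\frac{dt}{d\tau}=\E+\frac{2\E yx-2b\xi y^2x^3}{1-2yx+b^2yx^2}.
\end{gather}
Eliminating $\E$ leaves a quadratic for $X$ \cite{GlKe}. The root with $\xi\to1-b$ as $y\to0$ is
\begin{equation}
\label{eq:X}
X=\frac{(1-b^2)^2}{(1-b^2)(1-4y+z)+2b^2(1-z)+2b\sqrt{(1-b^2z)^2-4(1-b^2)y(1-z)}} .
\end{equation}
Let $\Ab$ be the ring of formal power series in $y$ and $z$ whose coefficients are polynomials in $b$. In an
element of $\Ab$, the coefficient of $y^N$ has degree at most $N$ in $w$. The quantities $\xi$, $\E$, $A$ and
$\Lc\sqrt y$ all lie in $\Ab$, as is seen by iterating Eq.~\eqref{eq:geo}.

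We need the moments $M_k(w)=\av{x^k}_\chi=w^{k/2}P_k(w^{-1/2})$, where $P_k$ is a Legendre function. For
integer $k\ge0$, $M_k$ is a polynomial in $w$ of degree $\lfloor k/2\rfloor$. The only other moments that occur are
$M_{-1}=w^{-1/2}$ and $M_{-2}=w^{-3/2}$. Separating these two, the proper-time and coordinate-time radial
periods become
\begin{equation}
\label{eq:per}
\frac{\mathcal T_r}{2\pi}=\frac{1+\sigma\hat\tau}{\epsilon^{3/2}},\qquad
\frac{T_r}{2\pi}=\frac{g\,(1+\sigma\hat t\,)}{\epsilon^{3/2}},\qquad g=\E(1+2\epsilon),
\end{equation}
where $\hat\tau,\hat t\in y^2\Ab$ are given by
\begin{equation}
\label{eq:tt}
\hat\tau=A\Big\langle\frac{x^{-2}}{\sqrt{1-2yXx/A}}\Big\rangle_{\!+},\qquad
(1+2\epsilon)\,\hat t=\hat\tau+A\Big\langle\frac{x^{-2}}{\sqrt{1-2yXx/A}}\;
\frac{2yx-2b(\xi/\E)y^2x^3}{1-2yx+b^2yx^2}\Big\rangle_{\!+}.
\end{equation}
The bracket $\av{\cdot}_+$ means: expand in $y$, discard negative powers of $x$, and replace $x^k$ by $M_k$.

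\subsection{The redshift as an averaged Hamiltonian}
\label{sec:inputs}

Write the conservative two-body Hamiltonian as $1+\mu H_0+\mu^2H_1+\cdots$, in variables where $H_0=\E$ is
the Boyer-Lindquist geodesic Hamiltonian. We rely on four standard results.

(i) \emph{First law} \cite{LeTi,Fuji,BlLe}. At fixed frequencies, the first-order correction to
$\av{d\tau/dt}_t$ is $2\mu\av{H_1}_t$. Hence
\begin{equation}
\label{eq:law}
U=-2\Big(\frac{T_r}{\mathcal T_r}\Big)^2\av{H_1}_t=\frac{2\pi T_r}{\mathcal T_r^2}\,\mathcal W,\qquad
\mathcal W=-\frac1\pi\oint H_1\,dt .
\end{equation}
Here $\mathcal W/2$ is the $\mu^2$ coefficient of the radial action at fixed $\E$ and $\Lc$.

(ii) \emph{Local terms.} After $p_r^2$ is eliminated in favor of $\E$, the local-in-time part of $H_1$ is, at each
PN order, a finite sum of monomials
\begin{equation}
\label{eq:mono}
a^s\Lc^i\epsilon^ju^k,\qquad s+i\ \text{even}.
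\end{equation}
This is the form used in \cite{BDG20,Khal,Baut}. The recoil term $-\epsilon/2$ is the only one of order $G^0$.
Every other term built from the masses and the Kerr multipoles contains a power of $G$, and each $a$ or $\Lc$
comes with a factor $1/r$. These terms therefore have $k\ge s+i+1$. Tidal terms are quadratic in the curvature
that the secondary produces at the primary, so they have $k\ge i+6$. From 6.5PN order on they can carry
$\log r$ and nonpolynomial functions of $a$.

(iii) \emph{Coulomb term} \cite{BDG20,KaPo}. The residue of $p_r$ at $r=\infty$ contributes
$\mu(2\gamma^2-1)/\sqrt{1-\gamma^2}$ to the radial action, where $\gamma=\E-\mu\epsilon/2+O(\mu^2)$ is the
effective energy.

(iv) \emph{Tail} \cite{DJS,Khal}. Let $\mu^2\F(t)$ be the energy flux and $\mu^2\F_\omega$ the power in the harmonic
of frequency $\omega$. Choosing $r(t)$ as the matching scale removes the associated logarithms from the local
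part and gives
\begin{equation}
\label{eq:tail}
\av{H_1^{\rm tail}}_t=2\sum_\omega\F_\omega\log\big(2e^{\gamma_E}|\omega|\big)+2\av{\F\log r}_t .
\end{equation}
The tail begins at $N=4$ without spin. Each spin enters the flux through $a/r$ or $a\omega$, and odd powers
need a further velocity. The $a^s$ part of the tail thus begins no earlier than $N=4+\lceil s/2\rceil$. Iterated
tails begin at $N=11/2$. For $N\le5$, the only spin-dependent tails are therefore those in $\U_{11/2}^{S1}$ and
$\U_6^{S2}$.

\section{Local-in-time contributions}
\label{sec:loc}

\subsection{Polynomial structure}

Multiplication by $dt/d\tau$ preserves the conditions in (ii). A nontidal monomial with $k\ge2$ contributes to
$\mathcal W$ the integral of $a^s\Lc^i\epsilon^ju^k\,d\tau$. By Eq.~\eqref{eq:geo}, $d\tau/d\chi$ is
$y^{1/2}u^{-2}$ times a power series in $u$ with coefficients in $\Ab$. We have
\begin{equation}
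a^s\Lc^i\in y^{-(s+i)/2}\Ab,\qquad \av{u^{k-2}}_\chi=y^{k-2}M_{k-2}\in y^{\lceil k/2\rceil-1}\Ab .
\end{equation}
Since $s+i$ is even and $k\ge s+i+1$, the contribution lies in $y^{1/2}\Ab$.

The monomials with $k=0,1$ contain neither $a$ nor $\Lc$. Up to elements of $y^{1/2}\Ab$, they give multiples
of $\epsilon^{-3/2}$ and $\epsilon^{-1/2}$, which make up the residue at infinity. Expanding (iii) in $\mu$ fixes
their sum to be $-g\epsilon^{-1/2}$. Thus $\mathcal W=-g\epsilon^{-1/2}+y^{1/2}W$ with $W\in\Ab$, and
\begin{equation}
\label{eq:Uloc}
U_{\rm loc}=\frac{g\,(1+\sigma\hat t\,)}{(1+\sigma\hat\tau)^2}\,\big(-g\epsilon+\sigma y^2A^{3/2}W\big).
\end{equation}
Separating the parts even and odd in $\sigma$ gives
\begin{equation}
\label{eq:PQ}
pU_{\rm loc}=-w+w^2Q+\sigma P,\qquad P,Q\in y\Ab .
\end{equation}
The coefficient of $b^sy^N$ in $P$ or $Q$ is therefore a polynomial in $e^2$ of degree at most $N-1$. This
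accounts for the pairs of polynomials observed in \cite{Munn}.

Tidal monomials also enter through $W$. Such a monomial first contributes at PN order $n=j+k-i/2-1$, with
degree $j+\lfloor k/2\rfloor-1\le n-3$. Geodesic corrections add at most one degree per PN order. In all cases,
then,
\begin{equation}
\label{eq:deg}
\deg P\le\max(N-1,\;n-3).
\end{equation}
For $N\le5$ and $n\le8$ this is at most 5, and it is at most 4 for $n\le15/2$. Once $Q$ and the nonlocal terms
are known, a series through $e^{10}$ (respectively $e^8$) determines $P$.

\subsection{A recursion for the even part}

The function $Q$ contains no independent information. By Eq.~\eqref{eq:Uloc}, the even part of
$U_{\rm loc}(1+\sigma\hat\tau)^2/(1+\sigma\hat t\,)$ is $-g^2\epsilon$. We use $g^2=1+3\epsilon-4\epsilon^3$ and
the identity
\begin{equation}
\frac{(1+\sigma\hat\tau)^2}{1+\sigma\hat t}=1-\sigma(\hat t-2\hat\tau)
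+\frac{\sigma^2(\hat t-\hat\tau)^2}{1+\sigma\hat t}
\end{equation}
to find
\begin{equation}
\label{eq:rec}
(-w+w^2Q)\big[1+w^3(\hat t-\hat\tau)^2\big]=-wA(1+3\epsilon-4\epsilon^3)+w^3(\hat t-2\hat\tau)P+O(y^7).
\end{equation}
So $Q$ through $N=5$ follows from geodesic quantities and from $P$ through $N=3$.

Write $[c_0,c_1,\dots]$ for $c_0+c_1b+\cdots$. Equations~\eqref{eq:X} and \eqref{eq:tt} give
\begin{align}
\hat t-\hat\tau&=y^2[6,-6,2]+y^3[23,-57,54,-22,3]+y^3w[-21,45,-42,18,-3]+O(y^4),\\
\hat t-2\hat\tau&=y^2[\tfrac92,0,-7,6,-\tfrac32]
+y^3[\tfrac{17}2,18,-\tfrac{207}2,148,-\tfrac{189}2,27,-\tfrac52]
+y^3w[-\tfrac{39}2,36,-\tfrac{45}2,0,\tfrac32,3,-\tfrac32]\notag\\
&\quad+y^4[\tfrac{255}{16},210,-\tfrac{4317}4,\tfrac{8265}4,-\tfrac{16575}8,1182,-\tfrac{1545}4,
\tfrac{141}2,-\tfrac{105}{16}]\notag\\
&\quad+y^4w[-\tfrac{1869}{16},375,-\tfrac{1707}4,171,-\tfrac{279}8,108,-\tfrac{447}4,\tfrac{75}2,
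-\tfrac{45}{16}]\notag\\
&\quad+y^4w^2[\tfrac{129}2,-183,\tfrac{471}2,-\tfrac{585}4,36,0,-\tfrac32,3,-\tfrac32]+O(y^5).
\end{align}
The known low orders \cite{Akca,Munn} read\footnote{In the arXiv text of \cite{Munn}, the second term of
$\U_3^{S2}$ carries $(1-e^2)^2$. The exponent should be $3/2$, as required by Eq.~\eqref{eq:rec} and by the
$e^4$ coefficient of \cite{BiGe}.}
\begin{align}
P&=y[0,5,-2]+y^2[-5,43,-56,\tfrac{47}2,-3]+y^2w[-9,-5,29,-\tfrac{37}2,3]\notag\\
&\quad+y^3[-95,\tfrac{2853}8,-\tfrac{1363}2,\tfrac{2463}4,-276,\tfrac{263}4,-\tfrac{15}2]
+y^3w[\tfrac{79}6,-\tfrac{307}2,\tfrac{1011}2,-588,\tfrac{573}2,-\tfrac{239}4,\tfrac92]\notag\\
&\quad+y^3w^2[\tfrac{27}2,-\tfrac{581}8,21,\tfrac{309}4,-\tfrac{127}2,\tfrac{27}2]
+\tfrac{41}{64}\pi^2y^3(3-w)+O(y^4).
\end{align}
Substitution in Eq.~\eqref{eq:rec} yields the rational coefficients in Table~\ref{tab:Q}. At $N=5$ there is also
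the contribution
\begin{equation}
\label{eq:Qpi}
Q^{\pi}=\tfrac{41}{64}\pi^2\,w(3-w)\times\{-7,\;6,\;-\tfrac32\}\qquad\text{for }s=2,3,4 .
\end{equation}

\begin{table}[t]
\caption{Rational part of $Q$, as a polynomial in $w=1-e^2$.\label{tab:Q}}
\renewcommand{\arraystretch}{1.25}
\begin{ruledtabular}
\begin{tabular}{lccccc}
term & $1$ & $w$ & $w^2$ & $w^3$ & $w^4$\\ \hline
$\U_{11/2}^{S1}$ & $-1260$ & $1680$ & $-29085/16$ & $-1965/16$ & $-50$\\
$\U_{6}^{S2}$ & $2304$ & $-5569/8$ & $157913/24$ & $-1023$ & $-119$\\
$\U_{13/2}^{S3}$ & $-1680$ & $-23101/2$ & $-28031/4$ & $11431/4$ & $408$\\
$\U_{7}^{S4}$ & $0$ & $62661/2$ & $-2791$ & $-5555/2$ & $-409$\\
$\U_{15/2}^{S5}$ & $504$ & $-616815/16$ & $12469$ & $9875/16$ & $164$\\
$\U_{8}^{S6}$ & $0$ & $107691/4$ & $-45725/4$ & $763$ & $-20$\\ \hline
$\U_{13/2}^{S5}$ & $56$ & $-2763/2$ & $637/2$ & $-4$ & $0$\\
$\U_{7}^{S6}$ & $0$ & $570$ & $-327/2$ & $0$ & $0$\\
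$\U_{15/2}^{S7}$ & $-8$ & $-431/4$ & $113/4$ & $0$ & $0$\\
$\U_{8}^{S8}$ & $0$ & $19/2$ & $-3/2$ & $0$ & $0$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Logarithms of the radius}

Terms containing $\log r$ lead to the moments $\hat M_k=\av{x^k\log x}_\chi=\partial_kM_k$. We differentiate the
Legendre recursion $(k+1)M_{k+1}=(2k+1)M_k-kwM_{k-1}$ with respect to $k$, starting from
$\hat M_0=\log[(1+\sqrt w)/2]$ and $\hat M_1=\hat M_0+1-\sqrt w$. Induction gives
\begin{equation}
\label{eq:logmom}
\hat M_k=M_k\log\frac{1+\sqrt w}{2}-\sqrt w\,Y_k(w)
+\big(\text{polynomial in $w$ of degree}\le\lfloor k/2\rfloor\big).
\end{equation}
The polynomial $Y_k$ solves the same recursion as $M_k$, with $Y_0=0$ and $Y_1=1$, and has degree
$\lfloor(k-1)/2\rfloor$. The Legendre function of the second kind has the corresponding initial data, so
\begin{equation}
\label{eq:pade}
M_k\,{\rm artanh}\sqrt w-\sqrt w\,Y_k=w^{k/2}Q_k(w^{-1/2})=O(w^{k+1/2}).
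\end{equation}

This settles the tidal logarithm at 6.5PN order. The monomials allowed there are $\Lc u^8$, $\epsilon\Lc u^7$ and
$\Lc^3u^9$. One combination is the total derivative $d(\Lc\dot ru^6)/dt$. After multiplication by $\log r$ and
integration by parts, it gives only terms already included in $P$. Modulo this combination, two monomials
remain, and their averages $M_6$ and $wM_5$ are independent. The known coefficient
$\U_{13/2L}^{S3}=-\frac{96}5\sigma M_6$ \cite{Munn} therefore fixes the term in $H_1$ to be
$\frac{48}5a^3\Lc u^8\log r$. Since $\log r=\log p-\log x$, it contributes $\frac{96}5\sigma\hat M_6$ to
$\U_{13/2}^{S3}$, where
\begin{equation}
\label{eq:M6}
\hat M_6=M_6\log\frac{1+\sqrt w}2-\frac{\sqrt w}{80}(1155-1190w+231w^2)
+\frac{49}{20}+\frac{87e^2}{8}+\frac{171e^4}{32}+\frac{37e^6}{192},
\end{equation}
and $M_6=1+\frac{15}2e^2+\frac{45}8e^4+\frac5{16}e^6$.

\section{Tail contributions}
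\label{sec:tail}

\subsection{The radiation spectrum through second order in spin}

In this section we work to first order in
\begin{equation}
\alpha=a/p^{3/2},\qquad \beta=a^2/p^2,\qquad \delta=\beta-2\alpha .
\end{equation}
We drop spin-independent PN corrections, which first mix with the spin at relative order 2.5PN. The
harmonic radius is then $\varrho=\sqrt{r^2+a^2}$. At first order in $\mu$, the radiating moments are
$I_{ij}=\mu\varrho^{\langle i}\varrho^{j\rangle}$ and $J_{ij}=\mu(\Lc-\frac32a)\varrho^{\langle i}\hat z^{j\rangle}$
\cite{Khal}. The primary's own quadrupole is constant, and its recoil first affects the octupole. With
$\zeta=\varrho e^{i\varphi}$,
\begin{equation}
\label{eq:flux}
\F=\frac1{10}\Big|\frac{d^3\zeta^2}{dt^3}\Big|^2+\frac1{30}\Big(\frac{d^3\varrho^2}{dt^3}\Big)^2
+\frac8{45}\Big(\Lc-\frac{3a}2\Big)^2\Big|\frac{d^3\zeta}{dt^3}\Big|^2 .
\end{equation}

To this accuracy the geodesic equations are
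\begin{equation}
\frac{dt}{d\chi}=\frac{p^{3/2}}{x^2}\Big(1+\frac{w\delta}2+\delta x\Big),\qquad
\frac{d\varphi}{d\chi}=1+2\delta-\frac{w\beta}2+\beta(x-x^2).
\end{equation}
The first integrates to Kepler's equation $\ell\equiv\Omega_rt=\psi-e_t\sin\psi$, with
\begin{equation}
\Omega_r=\epsilon^{3/2},\qquad \epsilon=wy(1-w\delta),\qquad e_t=e(1-w\delta).
\end{equation}
Let $R$ and $f$ be the radius and true anomaly on the Kepler ellipse of unit semimajor axis and eccentricity
$e_t$, and put $Z=Re^{if}$. Then $r=R/\epsilon-p\delta$, $\chi=f+\delta e\sin f$, and
\begin{equation}
\varphi=(1+\varkappa)f-2\alpha e\sin f-\tfrac14\beta e^2\sin2f,\qquad \varkappa=-4\alpha+\tfrac32\beta .
\end{equation}
Using $w/R=1+e\cos f$ in the small terms, the moments reduce to
\begin{align}
\epsilon^2\zeta^2&=e^{2i\varkappa\ell}\Big\{Z^2\big[1+4\alpha-\beta(1-\tfrac12e^2)+2i\varkappa(f-\ell)\big]
+4\alpha eRZ+\tfrac12\beta e^2R^2\Big\},\label{eq:zeta}\\
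\epsilon^2\varrho^2&=R^2-2w\delta R+\text{const}.\label{eq:rho}
\end{align}

Denote by $[\,\cdot\,]_n$ the coefficient of $e^{in\ell}$ on the Kepler ellipse of eccentricity $e$, and define
\begin{equation}
K_n=[Z^2]_n,\quad B_n=[R^2]_n,\quad C_n=[RZ]_n,\quad D_n=[2i(f-\ell)Z^2]_n,\quad Z_n=[Z]_n .
\end{equation}
These real coefficients follow, for $n\ne0$, from the rule $[e^{ij\psi}]_n=(j/n)J_{n-j}(ne)$ and from
\begin{equation}
R=1-e\cos\psi,\quad Z=\cos\psi-e+i\sqrt w\sin\psi,\quad
f-\ell=e\sin\psi+2\sum_{j\ge1}\Big(\frac{e}{1+\sqrt w}\Big)^j\frac{\sin j\psi}{j}.
\end{equation}
For example, $B_n=-2J_n(ne)/n^2$ and $[R]_n=eB_n'/2$, where a prime denotes $d/de$. For $e<1$ the motion is
analytic in a strip about the real $\ell$ axis. All the coefficients thus decay exponentially in $|n|$, and
every sum below converges.

The $n$th harmonic of $\zeta^2$ has frequency $(n+2\varkappa)\Omega_r$. We insert Eqs.~\eqref{eq:zeta} and
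\eqref{eq:rho} into Eq.~\eqref{eq:flux} and expand $e_t$ about $e$. The power carried by the harmonics labeled
$n\in\mathbb Z\setminus\{0\}$ is $\frac{32}5y^5\sigma(g_0+\alpha g_1+\beta g_2)$, where
\begin{align}
g_0(n)&=h_n+\frac{w^{7/2}n^6}{192}B_n^2,\qquad h_n=\frac{w^{7/2}n^6}{64}K_n^2,\\
g_1(n)&=w^{7/2}n^6\Big\{\frac{K_n}{64}\Big[\Big(8+10w-\frac{48}n\Big)K_n+4weK_n'-8D_n+8eC_n\Big]
+\frac{w}{96}\big(5B_n^2+4eB_nB_n'\big)-\frac{w^2}{12}Z_n^2\Big\},\label{eq:g1}\\
g_2(n)&=w^{7/2}n^6\Big\{\frac{K_n}{64}\Big[\Big(\frac{18}n-1-6w\Big)K_n-2weK_n'+3D_n+e^2B_n\Big]
-\frac{w}{192}\big(5B_n^2+4eB_nB_n'\big)+\frac{w^2}{16}Z_n^2\Big\}.\label{eq:g2}
\end{align}
Here $h_n$ is the $|m|=2$ part of the Peters-Mathews spectrum \cite{PeMa}. The totals $\Phi_s=\sum_ng_s(n)$ are
the known flux polynomials \cite{Munn,Cast},
\begin{equation}
\Phi_1=-\frac{73}{12}-\frac{823e^2}{24}-\frac{949e^4}{32}-\frac{491e^6}{192},\qquad
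\Phi_2=\frac{33}{16}+\frac{359e^2}{32}+\frac{1465e^4}{128}+\frac{883e^6}{768}.
\end{equation}
We write $\varkappa_1=-4$, $\varkappa_2=\frac32$, $d_1=-2$ and $d_2=1$ for the coefficients of $\alpha$ and $\beta$ in
$\varkappa$ and $\delta$.

\subsection{The averaged tail action}

In the first term of Eq.~\eqref{eq:tail}, the $|m|=2$ harmonics have
$\log|\omega|=\log\Omega_r+\log|n|+2\varkappa/n$. The last piece produces the Newtonian angular momentum flux,
\begin{equation}
\sum_n\frac{2h_n}{n}=\sigma\Big(1+\frac78e^2\Big).
\end{equation}
The spin dependence of $\log\Omega_r$ gives only a cubic polynomial in $e^2$, which we absorb into $P$.

The second term of Eq.~\eqref{eq:tail} follows from Eq.~\eqref{eq:logmom}. The derivatives listed in
Appendix~\ref{app:time} show that, at orders $\alpha$ and $\beta$, $\F\,dt/d\chi$ is a sum of monomials $w^jx^k$
with $j+k\ge3$ and $2j+k\le6$. Their $Y_k$ add up to a polynomial $\Upsilon_s$ of degree at most two. By
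Eq.~\eqref{eq:pade}, $\Phi_s\,{\rm artanh}\sqrt w-\sqrt w\,\Upsilon_s=O(w^{7/2})$. Hence $\Upsilon_s$ is the
truncation of $\Phi_s(1+w/3+w^2/5)$ at order $w^2$:
\begin{equation}
\Upsilon_1=-\frac1{192}\Big(13937-\frac{44398}3w+\frac{52091}{15}w^2\Big),\qquad
\Upsilon_2=\frac1{768}\Big(19873-\frac{66662}3w+\frac{28993}{5}w^2\Big).
\end{equation}
The polynomial remainder in Eq.~\eqref{eq:logmom} is again at most cubic and is absorbed into $P$.

Collecting terms and using Eq.~\eqref{eq:law}, the tail supplies $\frac{64}5\sigma\Phi_s\log p$ together with
\begin{equation}
\label{eq:Theta}
\Theta_s=-\frac{128}5\,\sigma\bigg\{\Phi_s\Big[\gamma_E+\log\frac{4\sigma}{1+\sqrt w}\Big]+\sqrt w\,\Upsilon_s
+\varkappa_s\sigma\Big(1+\frac78e^2\Big)+\sum_{n\ne0}g_s(n)\log|n|\bigg\}.
\end{equation}

\subsection{Iterated tails}
\label{sec:RG}

Each radiative multipole runs with an anomalous dimension given by the renormalized angular momentum
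$\nu$ of BHPT \cite{GoRo,Ivan}. For the quadrupoles,
\begin{equation}
\label{eq:nu}
\Delta\equiv\nu-2=-\frac{214}{105}\omega^2+\frac23ma\omega^3+O(\omega^4).
\end{equation}
The leading logarithms in the power of a mode thus exponentiate to $\F_\omega|\omega r|^{2\Delta}$.
Equation~\eqref{eq:tail} says that $\av{H_1}$ runs with the scale at the rate $2\F_\omega$. We integrate this
rate between the near-zone and wave-zone scales, as was done without spin in \cite{GRR,BFLS}. With
$\log|\omega r|=-\frac12\log p+O(1)$, the result is
\begin{equation}
\label{eq:LL}
U\big|_{\rm LL}=-2\sum_\omega\F_\omega\,\frac{p^{-\Delta}-1}{\Delta},\qquad
\F\big|_{\rm LL}=\sum_\omega\F_\omega\,p^{-\Delta}.
\end{equation}

Every further logarithm costs a factor $\Delta$, which is three PN orders. The spin dependence of higher
multipoles, and the mixing of multipoles of different rank, begin at relative order 2.5PN. Tidal logarithms
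also begin 2.5PN orders after the first tail logarithm. Equation~\eqref{eq:LL} therefore gives the complete
coefficient of $\log^{j+1}p$ at order $11/2+3j$ for $a^1$, and at order $6+3j$ for $a^2$.

Causality also fixes the tail-of-tail terms. The retarded self-energy of a mode is
$\av{H_1}_\omega-i\F_\omega/(2\omega)$, and it depends on the logarithm of the frequency only through
\begin{equation}
\log(-i\omega)=\log|\omega|-\frac{i\pi}2\,{\rm sgn}\,\omega .
\end{equation}
As a check of signs, the tail term $2\F_\omega\log(-i\omega)$ gives the familiar flux correction
$2\pi|\omega|\F_\omega$. In the same way, the flux logarithm $-i(\F_\omega\Delta/\omega)\log(-i\omega)$ has real part
$-\pi\F_\omega\Delta/(2|\omega|)$. Local terms have integer $N$ and do not compete with it. Hence
\begin{equation}
\label{eq:pi}
U\big|_{\text{tail-of-tail}}=\pi\sum_\omega\F_\omega\frac{\Delta}{|\omega|}.
\end{equation}

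\section{The generalized redshift invariant}
\label{sec:res}

\subsection{Exact expressions through 8PN order}

Only $P$ remains unknown. For each term we subtract $w^2Q$ and the nonpolynomial contributions from the series
of \cite{Munn}, divide by $\sigma$, and truncate at the degree allowed by Eq.~\eqref{eq:deg}. This gives
Table~\ref{tab:P}, together with the $\pi^2$ terms
\begin{align}
P^\pi\big[\U_{11/2}^{S1}\big]&=\pi^2\Big(-\frac{79573}{768}-\frac{50411e^2}{128}-\frac{166217e^4}{2048}
+\frac{4681e^6}{6144}\Big),\notag\\
P^\pi\big[\U_{6}^{S2}\big]&=\pi^2\Big(\frac{67439}{3072}+\frac{350857e^2}{2048}+\frac{1564717e^4}{8192}
+\frac{975293e^6}{49152}\Big),\notag\\
P^\pi\big[\U_{13/2}^{S3}\big]&=-\pi^2\Big(\frac{853}{96}+\frac{32921e^2}{768}+\frac{16435e^4}{512}
+\frac{7419e^6}{2048}\Big),\notag\\
P^\pi\big[\U_{7}^{S4}\big]&=\pi^2\Big(\frac{423}{256}+\frac{231e^2}{32}+\frac{9045e^4}{2048}
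+\frac{717e^6}{2048}\Big).\label{eq:Ppi}
\end{align}
The first two of these were already given in \cite{Munn}.

\begin{table}[t]
\caption{Rational part of $P$, as a polynomial in $e^2$.\label{tab:P}}
\renewcommand{\arraystretch}{1.25}
\begin{ruledtabular}
\begin{tabular}{lccccc}
term & $1$ & $e^2$ & $e^4$ & $e^6$ & $e^8$\\ \hline
$\U_{11/2}^{S1}$ & $6671033/1800$ & $29615123/1800$ & $32867167/4800$ & $-1204771/450$ & $-6925/128$\\
$\U_{6}^{S2}$ & $-9169681/900$ & $-4245877/100$ & $-57315167/2400$ & $1267879/900$ & $159187/128$\\
$\U_{13/2}^{S3}$ & $9029947/450$ & $6506873/90$ & $8115421/240$ & $291083/60$ & $-79633/32$\\
$\U_{7}^{S4}$ & $-80959/3$ & $-174151/2$ & $-60607/2$ & $-213343/24$ & $59313/32$\\
$\U_{15/2}^{S5}$ & $504939/20$ & $1491189/20$ & $613985/32$ & $173809/32$ & $-22065/64$\\
$\U_{8}^{S6}$ & $-162843/10$ & $-443083/10$ & $-150961/16$ & $-5279/8$ & $-23885/128$\\ \hline
$\U_{13/2}^{S5}$ & $5157/5$ & $2432$ & $4569/8$ & $139$ & $0$\\
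$\U_{7}^{S6}$ & $-813/2$ & $-3711/4$ & $-165/4$ & $-69/2$ & $0$\\
$\U_{15/2}^{S7}$ & $175/2$ & $199$ & $-161/16$ & $0$ & $0$\\
$\U_{8}^{S8}$ & $-8$ & $-33/2$ & $21/8$ & $0$ & $0$
\end{tabular}
\end{ruledtabular}
\end{table}

Each of the ten functions in the tables is, for all $0\le e<1$,
\begin{equation}
\label{eq:main}
\boxed{\;\U_n^{Ss}=(1-e^2)^{3/2}\,(P+P^\pi)+(1-e^2)^2\,(Q+Q^\pi)+\Theta\;}
\end{equation}
The terms $P^\pi$ and $Q^\pi$ are given by Eqs.~\eqref{eq:Ppi} and \eqref{eq:Qpi}, and vanish where they are not
listed. For $\U_{11/2}^{S1}$ and $\U_6^{S2}$, $\Theta$ is the function $\Theta_1$ or $\Theta_2$ of
Eq.~\eqref{eq:Theta}. For $\U_{13/2}^{S3}$ it is\footnote{The term proportional to $M_6$ is taken from \cite{Munn}.
It is printed there with a second factor $(1-e^2)^{3/2}$. We read this as a misprint, since a tidal term first
appears in $P$ and not in $Q$.}
\begin{equation}
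\Theta=\frac{96}5\sigma\Big[\hat M_6+M_6\Big(\log2\kappa+\gamma_E+{\rm Re}\,\psi^{(0)}(2ia/\kappa)\Big)\Big],
\qquad\kappa=\sqrt{1-a^2},
\end{equation}
where $\psi^{(0)}$ is the digamma function. For the other seven functions $\Theta=0$.

The tail-of-tail terms follow from Eqs.~\eqref{eq:nu} and \eqref{eq:pi}, with no fitted constants:
\begin{align}
\U_7^{S1}&=-\frac{6848\pi}{525}w^3\sum_{n\ne0}|n|\Big[g_1+3wg_0-\frac{8h_n}n\Big]
+\frac{128\pi}{15}w^{9/2}\sum_{n\ne0}n|n|h_n,\label{eq:U7}\\
\U_{15/2}^{S2}&=-\frac{6848\pi}{525}w^3\sum_{n\ne0}|n|\Big[g_2-\frac32wg_0+\frac{3h_n}n\Big].\label{eq:U75}
\end{align}
The first sum in each line is proportional to the corresponding tail term of the flux. This explains the
proportionality noticed in \cite{Munn} for $\U_{15/2}^{S2}$. It fails for $\U_7^{S1}$ because of the last sum in
Eq.~\eqref{eq:U7}, which comes from the spin dependence of $\nu$.

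\subsection{Leading logarithms beyond 8PN order}

Expanding Eq.~\eqref{eq:LL} gives, for every $j\ge0$ and with $n_1=11/2$, $n_2=6$,
\begin{equation}
\label{eq:LLs}
\U^{Ss}_{(n_s+3j)L(j+1)}=\frac{64\,\sigma}{5\,(j+1)!}\Big(\frac{214w^3}{105}\Big)^j\sum_{n\ne0}n^{2j}
\Big[g_s-3jwd_sg_0+\frac{4j\varkappa_s}{n}h_n-\frac{70j}{107}\,\delta_{s1}\,\sigma nh_n\Big],
\end{equation}
where $\delta_{s1}$ is the Kronecker symbol. By Eq.~\eqref{eq:LL}, the coefficient of $\log^{j+1}p$ in $U$ is
$2/(j+1)$ times the corresponding coefficient of $\log^jp$ in $\F$. The two logarithmic coincidences found in
\cite{Munn} are thus the $j=0$ members of infinite sequences.

The sums can be evaluated in the time domain. For $j=1$, Appendix~\ref{app:time} gives
\begin{align}
\U_{17/2\,L2}^{S1}&=-\sigma\Big(\frac{21904}{45}+\frac{2549696e^2}{315}+\frac{12719044e^4}{525}
+\frac{1375420e^6}{63}+\frac{13553357e^8}{2520}+\frac{107343e^{10}}{700}\Big),\label{eq:85}\\
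\U_{9\,L2}^{S2}&=\frac{107}{525}\,\sigma\Big(516+6290e^2+17835e^4+\frac{47545e^6}2+\frac{272615e^8}{32}
+\frac{19251e^{10}}{64}\Big).\label{eq:9}
\end{align}
Both polynomials terminate as shown.

\subsection{The highest power of the spin at every order}

The terms with $s=2N$ and $s=2N-1$ are the first two orders of the formal limit $p\to\infty$ at fixed
$\beta=a^2/p^2$. They are governed by the Hamiltonian at leading PN order and all orders in spin, which is linear
in $G$ \cite{ViSt,Siem}. For a nonspinning secondary in the equatorial plane, with relative momentum
$\mu\boldsymbol\Pi$ and angular momentum $\mu\Lc$, that Hamiltonian is
\begin{equation}
\frac{H-1-\mu}{\mu}=(1+\mu)\Big[\frac{\Pi^2}2+\frac{2a\Lc}{r(r^2+a^2)}\Big]-\frac1r-\frac{\mu a\Lc}{2r^3}.
\end{equation}
Here $r$ is the spheroidal radius, and the $\mu^0$ part is the Kerr Hamiltonian $-\epsilon/2$. Thus
$H_1=-\epsilon/2+u-a\Lc u^3/2$.

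Averaging $d^2(r^2)/d\tau^2$ with Eq.~\eqref{eq:rad} gives the virial identity
$\av u_\tau=\epsilon+(\Lc-a\E)^2\av{u^3}_\tau$. In the present limit $dt/d\tau=1+O(y)$, and $(\Lc-a\E)^2$ may be
replaced by $a^2-2a\Lc$. Equation~\eqref{eq:law} becomes
\begin{equation}
U=-\epsilon+a(5\Lc-2a)\av{u^3}+O(y^2).
\end{equation}
Equation~\eqref{eq:geo} gives $\Lc/\sqrt p\to\Gamma=\sqrt{(1-w\beta)^2+4\beta}$ and
$yX=\beta-2\alpha\Gamma+O(y)$. It also gives $\av{x^3}=\mathcal M(yX)$, with the ratio of complete elliptic
integrals
\begin{equation}
\mathcal M(\beta)=\int_0^{\pi}\frac{x\,d\chi}{\sqrt{1-w\beta-2\beta x}}\bigg/
\int_0^{\pi}\frac{x^{-2}\,d\chi}{\sqrt{1-w\beta-2\beta x}} .
\end{equation}
Expanding to first order in $\alpha$, we obtain
\begin{align}
\sum_{j\ge1}\U_{2j}^{S(2j)}\beta^j&=\beta\,\big[w^2-2\mathcal M(\beta)\big],\label{eq:top1}\\
\sum_{j\ge0}\U_{2j+3/2}^{S(2j+1)}\beta^j&=\Gamma\,\Big[-2w^2+5\mathcal M(\beta)
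+4\beta\,\frac{d\mathcal M}{d\beta}\Big].\label{eq:top2}
\end{align}
The first members beyond 8PN order are
\begin{align}
\U_{19/2}^{S9}&=\sigma\Big(\frac{2749}8+\frac{5369e^2}8+\frac{2037e^4}{64}-\frac{715e^6}{16}\Big)
+w^2\Big(20-\frac{7955w}{16}+\frac{2153w^2}{16}-w^3\Big),\\
\U_{10}^{S10}&=\sigma\Big(-\frac{105}4-\frac{195e^2}4+\frac{75e^4}{32}+\frac{15e^6}4\Big)
+w^3\Big(\frac{255}8-\frac{33w}8-\frac{3w^2}2\Big).
\end{align}

\subsection{Comparison to published coefficients}

The available data overdetermine our results. All of the following agreements are exact.

\emph{Local terms.} For $N\le4$, Eq.~\eqref{eq:rec} reproduces the $(1-e^2)^2$ part of every closed-form
spin-dependent term in \cite{Munn}. For the last eight rows of the tables, the coefficient of $e^{10}$ in
$\U/\sigma$ receives nothing from the tabulated $P$. In the order listed, its rational part comes out as
\begin{equation}
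-\frac{47309}{1600},\quad\frac{108689}{256},\quad-\frac{325199}{512},\quad\frac{121663}{256},\quad
-\frac{345}{16},\quad\frac{4401}{512},\quad-\frac{11}8,\quad\frac{33}{256}.
\end{equation}
These are the values in \cite{Munn}. Six of the agreements are independent checks. For the two 8PN terms, the
agreement shows that the fifth-degree coefficient permitted by Eq.~\eqref{eq:deg} vanishes. The first number
includes a contribution $-9/1600$ from $\hat M_6$, so it also tests the tidal logarithm. The $\pi^2e^8$ and
$\pi^2e^{10}$ coefficients of $\U_{13/2}^{S3}$ and $\U_7^{S4}$ agree as well.

\emph{Spectrum.} Equations~\eqref{eq:g1} and \eqref{eq:g2} give
\begin{equation}
g_1(3)=\frac{729}{64}\Big(-10e^2+\frac{391e^4}4-\frac{12385e^6}{32}+\cdots\Big),\qquad
g_2(3)=\frac{729}{64}\Big(3e^2-\frac{407e^4}{16}+\frac{15689e^6}{192}+\cdots\Big).
\end{equation}
Multiplied by $-128/5$, these are the $\log3$ coefficients of $\U_{11/2}^{S1}/\sigma$ and $\U_6^{S2}/\sigma$ in
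\cite{Munn}. Every term in $g_1$ and $g_2$ contributes to this test. The leading $\log2$ and $\log5$ coefficients
also match.

\emph{Rational part of the tail.} The $e^8$ entries in the first two rows of Table~\ref{tab:P} depend on $Q$, on
$\Upsilon_s$, and on the logarithmic and $\varkappa_s$ terms of Eq.~\eqref{eq:Theta}. They can be computed
independently from the scattering angle at order $G^2$. Appendix~\ref{app:PM} recovers $-6925/128$ and
$159187/128$ in this way.

\emph{Iterated tails.} Equation~\eqref{eq:U7} yields
$\pi\sigma\big(\frac{343088}{1575}+\frac{394122}{175}e^2+\frac{5969582}{1575}e^4+\cdots\big)$, and
Eq.~\eqref{eq:U75} yields $-\pi\sigma\big(\frac{5564}{105}+\frac{81213}{175}e^2+\cdots\big)$, as in \cite{Munn}.
Expanding Eq.~\eqref{eq:85} fully in $e$ gives the $e^4$ coefficient $-2146878/175$. This is the 8.5PN value of
Bini and Geralico \cite{BiGe}.

\emph{Highest spin powers.} Equations~\eqref{eq:top1} and \eqref{eq:top2} use no self-force data. They reproduce
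the closed forms of \cite{Munn} for $s\le6$ and the last two rows of both tables. The $w^2Q$ parts of
$\U_{19/2}^{S9}$ and $\U_{10}^{S10}$ agree with Eq.~\eqref{eq:rec}.

\section{Conclusions}
\label{sec:conc}

The spin dependence of the equatorial Kerr redshift is now exact in eccentricity through 6PN order. In
particular, Eq.~\eqref{eq:main} gives the multipolar form of $\U_{11/2}^{S1}$ sought in \cite{Munn}. The same is
true of ten further terms through 8PN order, and of two infinite families at higher orders. The derivations
rest on the standard properties of the PN Hamiltonian listed in Sec.~\ref{sec:inputs}, on the
renormalization-group flow in Sec.~\ref{sec:RG}, and on the Hamiltonian of \cite{ViSt}. The polynomials in
Table~\ref{tab:P} also take published BHPT coefficients as input.

We have not completed any PN order beyond 8PN, and we have not treated the spin-independent terms or made new
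numerical comparisons. The lowest spin-dependent term still known only as a series is $\U_{13/2}^{S1}$. It has
$N=6$, so its local polynomial has six coefficients, which the existing $e^{10}$ series can fix. The missing
ingredient is the 1PN correction to the spectrum $g_1(n)$. The corresponding correction to $g_2(n)$ would
determine $\U_7^{S2}$ and make the spin dependence exact in eccentricity through 7PN order.

\appendix

\section{Time-domain evaluation of the spectral moments}
\label{app:time}

Measure lengths in units of $\Lc^2$ and times in units of $\Lc^3$. Put $q=1/\varrho$,
$\tilde\epsilon=\epsilon\Lc^2$ and $\lambda=\beta-4\alpha$. To the accuracy of Sec.~\ref{sec:tail},
\begin{equation}
\dot\varrho^2=-\tilde\epsilon+2q-q^2+\lambda q^3,\qquad\dot\varphi=q^2+2\alpha q^3,\qquad
\Lc^2=p\,[1+(4-w)\delta-w\beta].
\end{equation}
Repeated differentiation gives
\begin{align}
e^{-2i\varphi}\,\partial_t^3\zeta^2&=-i\big[8q^3+12\lambda q^5+\alpha(12q^4+36q^5)\big]
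+\big[-2q^2+(3\lambda+24\alpha)q^4\big]\dot\varrho,\notag\\
\partial_t^3\varrho^2&=(-2q^2+3\lambda q^4)\dot\varrho,\notag\\
e^{-2i\varphi}\,\partial_t^4\zeta^2&=-4\tilde\epsilon q^3+10q^4+10q^5
+\lambda(12\tilde\epsilon q^5-20q^6+39q^7)+\alpha(96\tilde\epsilon q^5-160q^6+192q^7)\notag\\
&\quad+i\big[20q^4+66\lambda q^6+\alpha(40q^5+228q^6)\big]\dot\varrho,\notag\\
\partial_t^4\varrho^2&=-4\tilde\epsilon q^3+10q^4-6q^5+\lambda(12\tilde\epsilon q^5-20q^6+15q^7).
\end{align}
The current quadrupole is needed only on the Kepler orbit, where
\begin{equation}
e^{-i\varphi}\partial_t^3\zeta=2q^3\dot\varrho-iq^4,\qquad
e^{-i\varphi}\partial_t^4\zeta=6\tilde\epsilon q^4-14q^5+9q^6+6iq^5\dot\varrho .
\end{equation}
Expanding $1/\dot\varrho$ in $\lambda$ under the contour integral gives
\begin{equation}
\frac1{2\pi}\oint q^k\,dt=M_{k-2}(\tilde\epsilon)-\lambda\,\frac{dM_{k+1}(\tilde\epsilon)}{d\tilde\epsilon}.
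\end{equation}

By Parseval's theorem, $\sum\F_\omega\omega^2$ is the average of Eq.~\eqref{eq:flux} with fourth derivatives in
place of third derivatives. Similarly,
$\sum\F_\omega m\omega^3=\frac15\av{{\rm Im}(\partial_t^4\bar\zeta^2\,\partial_t^5\zeta^2)}_t$ at Newtonian order.
Restoring units, we find
\begin{equation}
\sum\F_\omega\omega^2=\frac{\sigma y^8}{30}(I_0+\alpha I_1+\beta I_2),\qquad
a\sum\F_\omega m\omega^3=\frac{\sigma y^8}{5}\,\alpha I_3,
\end{equation}
where $I_0$ is spin independent and
\begin{align}
I_1&=-6160-93560e^2-257316e^4-231050e^6-\tfrac{487355}8e^8-\tfrac{29889}{16}e^{10},\notag\\
I_2&=1548+18870e^2+53505e^4+\tfrac{142635}2e^6+\tfrac{817845}{32}e^8+\tfrac{57753}{64}e^{10},\notag\\
I_3&=512+13036e^2+50592e^4+46015e^6+\tfrac{18595}2e^8+\tfrac{6345}{32}e^{10}.
\end{align}
The coefficient of $\log^2p$ in Eq.~\eqref{eq:LL} is $-\sum\F_\omega\Delta$. Its spin-dependent parts are therefore
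$\sigma(107I_1-210I_3)/1575$ and $107\sigma I_2/1575$, which are Eqs.~\eqref{eq:85} and \eqref{eq:9}.

\section{The check at order $G^2$}
\label{app:PM}

The aligned-spin scattering angle of \cite{VSB} corresponds, through \cite{KaPo}, to the following terms in the
radial action per unit $\mu$:
\begin{equation}
\sum_sa^s\,\frac{F_s(\gamma)+\mu\tilde F_s(\gamma)}{\big[(1+\mu\E)(\Lc+\mu a\epsilon/2)\big]^{s+1}}+O(\mu^2).
\end{equation}
The functions needed here are
\begin{gather}
F_0=\tilde F_0=\tfrac34(5\gamma^2-1),\qquad F_1=\tfrac43\tilde F_1=-\gamma(5\gamma^2-3),\notag\\
F_2=\tfrac1{16}(95\gamma^4-102\gamma^2+15),\qquad\tilde F_2=\tfrac14(15\gamma^4-15\gamma^2+2).
\end{gather}
Evaluate these at $\gamma=\E$, let a dot denote $d/d\gamma$, and set $F_{-1}=0$. The coefficients of
$a^s/\Lc^{s+1}$ in $\mathcal W$, $T_r/2\pi$ and $\mathcal T_r/2\pi$ are then, respectively,
\begin{equation}
W_s=2\tilde F_s-2(s+1)\E F_s-\epsilon\dot F_s-s\epsilon F_{s-1},\qquad \dot F_s,\qquad
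\tau_s=\E\dot F_s-(s+2)F_s .
\end{equation}

The top-degree coefficients of $P$ are isolated by taking $y\to0$ at fixed $z$ and $b$. In this limit
$A=(1-b^2z)/[1+(1-2b)z]$ and $\Lc^2/p=A(1-b^2z)$. Equation~\eqref{eq:Uloc} gives
\begin{equation}
\frac Py\to\sum_sb^sA^{1-s/2}(1-b^2z)^{-(s+1)/2}\,g\,\big(W_s-\epsilon\dot F_s+2g\epsilon\tau_s\big).
\end{equation}
The coefficients of $b$ and $b^2$ are
\begin{equation}
5-5z-\tfrac{581}8z^2+\tfrac{1447}8z^3-\tfrac{6925}{128}z^4+\cdots,\qquad
-2+29z+21z^2-\tfrac{3689}8z^3+\tfrac{159187}{128}z^4+\cdots .
\end{equation}
The terms through $z^3$ agree with \cite{Munn}, and the $z^4$ terms agree with Table~\ref{tab:P}.

\end{document}
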